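\documentclass[12pt,draftclsnofoot,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[noadjust]{cite}

\newcommand{\msf}[1]{\mathsf{#1}}
\newcommand{\SNR}{\msf{SNR}}
\newcommand{\INR}{\msf{INR}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\X}{\msf{X}}
\newcommand{\Y}{\msf{Y}}
\newcommand{\Z}{\msf{Z}}
\newcommand{\U}{\msf{U}}
\newcommand{\V}{\msf{V}}
\newcommand{\A}{\msf{A}}
\newcommand{\kb}{{\bar{k}}}

\theoremstyle{definition}
\newtheorem{define}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}

\begin{document}
\title{Discrete Signaling and Treating Interference as Noise Without Time-Sharing for Real, Complex and MIMO Gaussian Interference Channels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The two-user Gaussian interference channel (G-IC) is studied under purely discrete inputs and treating interference as noise (TIN). Qiu, Huang and Yuan showed that, together with time-sharing, these come within a constant gap of the capacity region of the real-valued channel. We remove the time-sharing and settle the complex-valued case. For all channel gains, every point of the capacity region is attained by a single pair of two-layer inputs, to within $4$ bits with PAM on the real G-IC and to within $6.2$ bits with QAM on the complex G-IC. No set of gains or phases is excluded, and one layer does not suffice. We then show that finite constellations can be chosen without knowledge of the phases, so that one pair attains a constant gap for all phases and all errors of up to $3$ dB in the link strengths. Finally, for the MIMO G-IC with at most $N$ antennas per receiver, we obtain a gap of $N+7\sqrt N$ bits.
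\end{abstract}

\section{Introduction}
The basic model for two wireless links that disturb each other is the two-user Gaussian interference channel (G-IC),
\begin{align}\label{eq:model}
\Y_k=h_{k1}\X_1+h_{k2}\X_2+\Z_k,\qquad k\in\{1,2\}.
\end{align}
The inputs are independent and have average power at most one, the noise $\Z_k$ is white Gaussian with unit variance, and the gains are fixed. Unless stated otherwise, all nodes know the gains. All quantities lie in $\mathbb{F}=\mathbb{R}$ for the real G-IC and in $\mathbb{F}=\mathbb{C}$ for the complex G-IC, where the noise is circularly symmetric. We put $d=1$ and $d=2$ in these two cases, and write $\SNR_k\triangleq|h_{kk}|^2$ and $\INR_k\triangleq|h_{k\kb}|^2$, where $\kb=3-k$.

The Han--Kobayashi (HK) scheme \cite{HK} with Gaussian codebooks achieves the capacity region to within $d/2$ bits \cite{ETW}. In that scheme each receiver decodes a part of the interfering message.

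\subsection{Motivation}
A receiver that treats interference as noise (TIN) uses the distribution of the interfering symbols but not the interfering codebook. With i.i.d.\ inputs it supports the rate $I(\X_k;\Y_k)$. We measure performance as follows.

\begin{define}\label{def:gap}
A pair of independent inputs $(\X_1,\X_2)$ \emph{attains $(R_1,R_2)$ to within $\gamma$ bits} if $\E[\|\X_k\|^2]\le1$ and $I(\X_k;\Y_k)\ge R_k-\gamma$ for $k=1,2$.
\end{define}

No convex hull is taken in Definition \ref{def:gap}. Each user keeps one constellation, and the users need no common schedule. The question is whether finite constellations can attain the whole capacity region in this sense, with $\gamma$ independent of the channel. The complex case is the relevant one for baseband systems. It is also harder, because the two constellations arrive with a different relative rotation at each receiver.

\subsection{Relevant Works}
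Gaussian inputs with TIN are constant-gap optimal when the interference is sufficiently weak \cite{Geng}. For the real G-IC, Dytso, Tuninetti and Devroye \cite{DTD} used the sum of a pulse amplitude modulation (PAM) signal and a Gaussian signal, without time-sharing. They covered the symmetric channel and some asymmetric regimes. Their gap is constant in some regimes. In the others it is of order $\log\log\min(\SNR,\INR)$ and holds outside an outage set of gains. They observed that the two parts of the input play the roles of the common and private HK messages, and that the Gaussian part can be replaced by a second PAM. Our two-layer architecture comes from that observation. Purely discrete inputs for the symmetric sum rate were studied in \cite{Li}.

The closest result is that of Qiu, Huang and Yuan \cite[Theorem 3]{QHY}. By translating schemes from the deterministic channel of \cite{BT} into as many as nine PAM layers, they obtained a constant gap for every real G-IC, with time-sharing between corner points. Their bound loses up to two bits per layer and a further $2.7$ bits, on top of the gap between the deterministic and Gaussian models. For the complex G-IC they used quadrature amplitude modulation (QAM) and showed that the received minimum distance is nonzero for almost all phases. This does not bound the gap. Shao and Qiu \cite{SQ}, in a recent study of the broadcast channel, list among the unresolved issues that these constant-gap results are established only at a discrete set of rate points.

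That rotating a constellation can improve the rates of the G-IC was shown numerically in \cite{KS,AR}. For the multiple-input multiple-output (MIMO) G-IC, the HK scheme is within one bit per receive antenna of capacity \cite{TT}; see also \cite{KV}. Precoding of fixed constellations under TIN was considered in \cite{GR}. We know of no earlier constant-gap theorem for discrete inputs with TIN that covers the general complex or MIMO G-IC.

\subsection{Contributions}
\begin{itemize}
\item Two layers of PAM or QAM attain every point of the capacity region to within $4$ bits on every real G-IC and $6.2$ bits on every complex G-IC (Theorem \ref{thm:main}). This strengthens \cite[Theorem 3]{QHY} by covering complex gains, dropping time-sharing, and reducing both the gap and the number of layers. It also removes the $\log\log$ term, the outage set and the restriction on regimes in \cite{DTD}. The number of layers is optimal (Proposition \ref{prop:one}).
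\item With general finite constellations, a constant gap holds \emph{simultaneously} for all phases and all link strengths within $3$ dB of their nominal values (Theorem \ref{thm:blind}).
\item For the MIMO G-IC, finite constellations attain the capacity region to within $N+7\sqrt N$ bits (Theorem \ref{thm:mimo}). The leading term equals the HK gap of \cite{TT}.
\end{itemize}

The proof of Theorem \ref{thm:main} uses no minimum distance and no division into regimes. We bound the rate by the average overlap between received points, and control that overlap by a small random rescaling of the upper layers. Several ingredients are borrowed. The outer bound uses the genie of \cite{ETW,TT}, the dither is that of Ozarow and Wyner \cite{OW}, and the bound by collision entropy appears in \cite[Sec.~II-A]{DTD}. Averaging an overlap over a scaling parameter is the idea behind Kaufman's proof of Marstrand's projection theorem \cite{Kaufman}.

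\subsection{Paper Organization}
Section \ref{sec:outer} gives the outer bound. Sections \ref{sec:main}, \ref{sec:blind} and \ref{sec:mimo} each state a theorem, describe a scheme and give the proof. Section \ref{sec:end} concludes. The supporting lemmas and two of the propositions are proved in the appendices.

\subsection{Notations}
Logarithms are to base $2$. For a positive number or positive definite matrix $K$, let $L(K)\triangleq\frac d2\log\det K$. The letters $j,k$ index users, and $\T$ ranges over the subsets of $\{1,2\}$. We identify $\mathbb{F}$ with $\mathbb{R}^d$. The lattice $\mathbb{L}$ is $\mathbb{Z}$ for $d=1$ and $\mathbb{Z}[\mathrm{i}]$ for $d=2$. Its units are $\pm1$ and $\pm1,\pm\mathrm{i}$, respectively. The set
\[
\Lambda_m\triangleq\left\{-\tfrac{m-1}{2},-\tfrac{m-3}{2},\ldots,\tfrac{m-1}{2}\right\}^d
\]
is the PAM or square QAM with unit spacing. It has $m^d$ points and average energy $d(m^2-1)/12$.

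\section{An Outer Bound With Common Rates}\label{sec:outer}
This section puts the converse argument of \cite{ETW,TT} in a form that supplies the constellation sizes directly.

\subsection{Channel Model}
To cover all cases at once, consider $\Y_k=H_{k1}\X_1+H_{k2}\X_2+\Z_k$ with matrices $H_{kj}$ over $\mathbb{F}$, identity noise covariance and unit total power at each transmitter. Given covariance matrices $Q_1,Q_2$, define
\begin{align}
K_j&\triangleq Q_jH_{\bar jj}^\dagger\big(I+H_{\bar jj}Q_jH_{\bar jj}^\dagger\big)^{-1},\qquad \Pi_j\triangleq Q_j-K_jH_{\bar jj}Q_j,\nonumber\\
\Sigma_{k,\T}&\triangleq I+\sum_{j\in\T}H_{kj}Q_jH_{kj}^\dagger+\sum_{j\notin\T}H_{kj}\Pi_jH_{kj}^\dagger.\label{eq:Sigma}
\end{align}
Then $0\preceq\Pi_j\preceq Q_j$. With $B=H_{\bar jj}Q_jH_{\bar jj}^\dagger$, we also have
\begin{align}\label{eq:below}
H_{\bar jj}\Pi_jH_{\bar jj}^\dagger=B(I+B)^{-1}\preceq I.
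\end{align}

\subsection{The Outer Bound}
\begin{proposition}\label{prop:outer}
If $(R_1,R_2)$ lies in the capacity region, then there are $c_1,c_2\ge0$ and $Q_1,Q_2\succeq0$ of trace at most one such that
\begin{align}\label{eq:outer}
R_k+c_\kb\le L(\Sigma_{k,\T})+\sum_{j\notin\T}c_j\qquad\text{for all $k$ and $\T$.}
\end{align}
\end{proposition}
\begin{IEEEproof}
Take a code of length $n$, and let $Q_j$ be the time average of the covariance matrices of user $j$'s symbols. Let $\msf{S}_j=H_{\bar jj}\X_j+\Z_j'$ with fresh independent noises, and put $c_j=I(\X_j^n;\msf{S}_j^n)/n$. Since $I(\X_\kb^n;\Y_k^n|\X_k^n)=nc_\kb$, Fano's inequality gives
\begin{align*}
n(R_k+c_\kb-o(1))&\le I\big(\X_1^n,\X_2^n;\Y_k^n,(\msf{S}_j^n)_{j\notin\T}\big)\\
&=n\sum_{j\notin\T}c_j+h\big(\Y_k^n\big|(\msf{S}_j^n)_{j\notin\T}\big)-h(\Z_k^n).
\end{align*}
The time-averaged covariance of $\X_j-K_j\msf{S}_j$ is $\Pi_j$. Hence that of $\Y_k-\sum_{j\notin\T}H_{kj}K_j\msf{S}_j$ is $\Sigma_{k,\T}$. By the Gaussian maximum entropy bound and the concavity of $\log\det$, the entropy difference above is at most $nL(\Sigma_{k,\T})$. The pairs $(c_j,Q_j)$ range over a bounded set, so we may pass to a convergent subsequence.
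\end{IEEEproof}

For the scalar channel, $\Sigma_{k,\T}$ increases with $Q_1$ and $Q_2$. We therefore take $Q_j=1$, so that
\begin{align}\label{eq:scalar}
\Pi_j=p_j\triangleq\frac1{1+\INR_{\bar j}},\qquad
\Sigma_{k,\T}=1+\sum_{j\in\T}|h_{kj}|^2+\sum_{j\notin\T}|h_{kj}|^2p_j.
\end{align}

We record a consequence of \eqref{eq:outer}. Let user $j$ pick one of $M_j$ indices uniformly, and repeat the experiment independently. The probability that the two indices differ exactly for the users in $\T$ is
\[
q_\T\triangleq\prod_{j\in\T}\Big(1-\frac1{M_j}\Big)\prod_{j\notin\T}\frac1{M_j}.
\]
Put $x_k\triangleq2^{c_k}/M_k$ and $y_k\triangleq(M_\kb-1)2^{-c_\kb}$. Substituting \eqref{eq:outer} gives
\begin{align}\label{eq:weights}
2^{R_k}M_\kb\,q_\T\,2^{-L(\Sigma_{k,\T})}\le w_{k,\T}\triangleq
\begin{cases}x_k,&\T=\emptyset,\\ 1,&\T=\{k\},\\ x_ky_k,&\T=\{\kb\},\\ y_k,&\T=\{1,2\}.\end{cases}
\end{align}

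\section{The Real and Complex Gaussian Interference Channels}\label{sec:main}
\subsection{Main Result}
\begin{theorem}\label{thm:main}
Consider the G-IC \eqref{eq:model} with arbitrary gains, and let $(R_1,R_2)$ be any point of its capacity region. There is a pair of inputs, each the sum of two independent, uniformly distributed, scaled PAM ($d=1$) or square QAM ($d=2$) signals, that attains $(R_1,R_2)$ to within $\gamma_d$ bits, where
\[
\gamma_1=4,\qquad\gamma_2=6.2.
\]
\end{theorem}

The scale factors lie in $\mathbb{F}$, so a QAM layer may be rotated. The proof applies to every rate pair that satisfies \eqref{eq:outer} for some $c_1,c_2\ge0$. The next result shows that the second layer is needed.

\begin{proposition}\label{prop:one}
Let $\SNR_k=t^3$ and $\INR_k=t^2$ for $k=1,2$, where $t\ge1$. The sum capacity is at least $4L(t)-2\gamma_d$. If each input is uniform on a single scaled PAM or square QAM, of any size and any power at most one, then
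\[
I(\X_1;\Y_1)+I(\X_2;\Y_2)\le3L(t)+L(4)+2L(2\pi e/3).
\]
Thus single-layer inputs have an unbounded gap, even if the convex hull of their rate pairs is taken.
\end{proposition}
\begin{IEEEproof}
See Appendix \ref{app:one}.
\end{IEEEproof}

\subsection{Proposed Scheme}
Take $c_1,c_2$ from Proposition \ref{prop:outer} and $p_1,p_2$ from \eqref{eq:scalar}. Set
\begin{align}\label{eq:sizes}
m_k=\left\lceil\tfrac25\,2^{c_k/d}\right\rceil,\qquad M_k=m_k^d,\qquad n_k=\left\lfloor5\sqrt{\SNR_kp_k}\right\rfloor+1.
\end{align}
Let $\U_k$ and $\V_k$ be independent and uniform on $\Lambda_{m_k}$ and $\Lambda_{n_k}$. User $k$ transmits
\begin{align}\label{eq:scheme}
\X_k=\xi_ka_k\U_k+b_k\V_k,\qquad a_k=\sqrt{\frac{12(1-p_k)}{d(m_k^2-1)}},\qquad b_k=\frac1{n_k}\sqrt{\frac{12p_k}{d}},
\end{align}
with $a_k=0$ if $m_k=1$. The constant $\xi_k$ will be chosen from
\[
\Omega\triangleq\{\xi\in\mathbb{F}:\tfrac12\le|\xi|^d\le1\}
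\]
and stays fixed over all channel uses. For every such choice, $\E[|\X_k|^2]\le(1-p_k)+p_k=1$.

\subsection{Proof of Theorem \ref{thm:main}}
The proof has five steps. It uses Lemmas \ref{lem:peak} and \ref{lem:lattice} of Appendix \ref{app:lemmas}.

\subsubsection{Smoothing the Lower Layers}
Let $\msf{D}_1,\msf{D}_2$ be uniform on $[-\frac12,\frac12]^d$, independent of each other and of everything else. They are used only in the analysis. The variable $b_j(\V_j+\msf{D}_j)$ is uniform on a centered cube and has power $p_j$. Define
\[
\tilde\Y_k\triangleq\Y_k+\sum_jh_{kj}b_j\msf{D}_j=\sum_jh_{kj}\xi_ja_j\U_j+\msf{W}_k,\qquad
\msf{W}_k\triangleq\Z_k+\sum_jh_{kj}b_j(\V_j+\msf{D}_j).
\]
Then $\E[|\msf{W}_k|^2]=\Sigma_{k,\emptyset}$. Given $(\U_k,\V_k,\U_\kb)$, the random part of $\tilde\Y_k$ is $h_{kk}b_k\msf{D}_k+h_{k\kb}b_\kb(\V_\kb+\msf{D}_\kb)+\Z_k$. Its power is
\[
\SNR_kp_k/n_k^2+\INR_kp_\kb+1\le2.04.
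\]
By data processing, $H(\U_\kb)=\log M_\kb$ and the maximum entropy bound,
\begin{align}\label{eq:step1}
I(\X_k;\Y_k)\ge I(\U_k,\V_k;\tilde\Y_k)\ge h(\tilde\Y_k)-\log M_\kb-L(4.08\pi e/d).
\end{align}

\subsubsection{Bounding the Rate by Overlaps}
Let $f_k$ be the density of $\tilde\Y_k$. Jensen's inequality gives $h(\tilde\Y_k)\ge-\log\int f_k^2$. Using primes for independent copies, let $g_k$ be the density of $\msf{W}_k-\msf{W}_k'$ and let $\Delta_j=\U_j-\U_j'\in\mathbb{L}$. Since $\int f_k^2$ is the density of $\tilde\Y_k-\tilde\Y_k'$ at zero,
\[
\int f_k^2=\sum_\T q_\T A_{k,\T},\qquad
A_{k,\T}\triangleq\E\Big[g_k\Big(\sum_{j\in\T}h_{kj}\xi_ja_j\Delta_j\Big)\,\Big|\,\Delta_j\ne0\text{ for all }j\in\T\Big].
\]
Sets $\T$ containing a user with $m_j=1$ have $q_\T=0$, and their terms are omitted throughout. Put $B_{k,\T}\triangleq(12\Sigma_{k,\T}/d)^{d/2}A_{k,\T}$. Then \eqref{eq:step1} and \eqref{eq:weights} give
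\begin{align}\label{eq:master}
2^{R_k-I(\X_k;\Y_k)}\le(0.34\pi e)^{d/2}\sum_\T w_{k,\T}B_{k,\T}.
\end{align}

\subsubsection{Bounding the Overlaps With at Most One Differing User}
By Lemma \ref{lem:peak},
\begin{align}\label{eq:peak}
A_{k,\T}\le\|g_k\|_\infty\le\Big(\frac d{12\Sigma_{k,\emptyset}}\Big)^{d/2}\quad\text{for every }\T.
\end{align}
In particular, $B_{k,\emptyset}\le1$.

Fix $k$ and write $P_j=|h_{kj}|^2(1-p_j)$, so that $\Sigma_{k,\T}=\Sigma_{k,\emptyset}+\sum_{j\in\T}P_j$. Below, a bound with $P_j=0$ in the denominator is read as $+\infty$. Each real coordinate of $\Delta_j$ takes the integer value $l$ with probability $(m_j-|l|)^+/m_j^2$. So, for $m_j\ge2$ and $\lambda\ne0$,
\[
\Pr\{\Delta_j=\lambda\,|\,\Delta_j\neq0\}\le\mu_j\triangleq\frac{m_j-1}{m_j(m_j^d-1)}.
\]
The definition of $a_j$ yields
\begin{align}\label{eq:mu}
\frac{\mu_j}{|h_{kj}a_j|^{d}}\le\eta_j\Big(\frac d{12P_j}\Big)^{d/2},\qquad
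\eta_j\triangleq\begin{cases}1,&d=1,\\1-1/m_j,&d=2.\end{cases}
\end{align}
Every summand of $\msf{W}_k$ has a log-concave law that is invariant under the units of $\mathbb{L}$. Both properties pass to $g_k$ by convolution. Lemma \ref{lem:lattice}(i), \eqref{eq:mu} and $|\xi_j|^{-d}\le2$ therefore give
\begin{align}\label{eq:singleA}
A_{k,\{j\}}\le2d\,\eta_j\Big(\frac d{12P_j}\Big)^{d/2}=\Big(\frac d{12}\cdot\frac{4\eta_j}{P_j}\Big)^{d/2}.
\end{align}
We combine \eqref{eq:peak} and \eqref{eq:singleA} by the inequality
\begin{align}\label{eq:mediant}
\min_i\frac{u_i}{v_i}\le\frac{\sum_iu_i}{\sum_iv_i}\qquad(u_i>0,\ v_i\ge0).
\end{align}
This shows that, for all $\xi_1,\xi_2\in\Omega$,
\begin{align}\label{eq:single}
B_{k,\{j\}}\le(1+4\eta_j)^{d/2}.
\end{align}

\subsubsection{Bounding the Overlap With Two Differing Users}
This term is large when differences of the two constellations nearly cancel at the receiver. Draw $\xi_1,\xi_2$ independently and uniformly from $\Omega$. For either $j$, condition on $(\xi_{\bar j},\Delta_{\bar j})$ and apply Lemma \ref{lem:lattice}(ii) and \eqref{eq:mu}. With $\kappa_1=2$ and $\kappa_2=8/\pi$, we get
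\[
\E_\xi[A_{k,\{1,2\}}]\le\kappa_d\,\eta_j\Big(\frac d{12P_j}\Big)^{d/2},\qquad j=1,2.
\]
Combining these two bounds and \eqref{eq:peak} by \eqref{eq:mediant} gives
\begin{align}\label{eq:double}
\E_\xi[B_{k,\{1,2\}}]\le\begin{cases}\sqrt{1+4+4}=3,&d=1,\\1+\frac8\pi(\eta_1+\eta_2),&d=2.\end{cases}
\end{align}

\subsubsection{Constant Gap}
By \eqref{eq:sizes}, $x_k\le(5/2)^d$. The factor $y_k$ matters only when $m_\kb\ge2$. In that case $m_\kb-1<\frac252^{c_\kb/d}$ implies
\[
y_k\le(2/5)^d\tau,\qquad\tau\triangleq\frac{m_\kb^d-1}{(m_\kb-1)^d}.
\]
For $d=1$ we have $\tau=1$. For $d=2$ we have $\tau\le3$ and $\tau\eta_\kb=1+1/m_\kb\le3/2$. Hence \eqref{eq:single} and \eqref{eq:double} give the following upper bounds on $w_{k,\T}B_{k,\T}$.
\[
\begin{array}{c|cccc}
\T&\emptyset&\{k\}&\{\kb\}&\{1,2\}\text{, averaged over }\xi\\\hline
d=1&5/2&\sqrt5&\sqrt5&\beta_1\triangleq6/5\\
d=2&25/4&5&9&\beta_2\triangleq\frac4{25}\left(3+\frac{36}\pi\right)
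\end{array}
\]
The first three columns hold for every $(\xi_1,\xi_2)$. The sum of the last terms of the two receivers has mean at most $2\beta_d$. We fix a pair $(\xi_1,\xi_2)$ for which this sum, and hence each of its terms, is at most $2\beta_d$. For both users, \eqref{eq:master} now yields
\[
2^{R_k-I(\X_k;\Y_k)}\le
\begin{cases}
\sqrt{0.34\pi e}\,\big(\frac52+2\sqrt5+2\beta_1\big)<1.704\cdot9.373<2^4,&d=1,\\
0.34\pi e\,\big(\frac{25}4+14+2\beta_2\big)<2.904\cdot24.88<2^{6.2},&d=2.
\end{cases}
\]
This proves Theorem \ref{thm:main}.

\begin{remark}
Good scale factors are plentiful. By Markov's inequality, for every channel and every $t\ge0$, one random draw of $(\xi_1,\xi_2)$ gives a gap of at most $\gamma_d+t$ with probability at least $1-2^{-t}$.
\end{remark}

\section{The Complex Gaussian Interference Channel With Unknown Phases}\label{sec:blind}
The factors $\xi_k$ above depend on the channel phases. We now remove this dependence by allowing one of the upper layers to be irregular. The receivers still know the channel.

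\subsection{Main Result}
\begin{theorem}\label{thm:blind}
There is an absolute constant $\gamma_0$ with the following property. Let $(R_1,R_2)$ lie in the capacity region of a complex G-IC with gains $h_{kj}$. Then one pair of finitely supported inputs attains $(R_1,R_2)$ to within $\gamma_0$ bits on every complex G-IC whose gains $h'_{kj}$ satisfy
\begin{align}\label{eq:box}
\tfrac12|h_{kj}|^2\le|h'_{kj}|^2\le2|h_{kj}|^2,\qquad j,k\in\{1,2\}.
\end{align}
\end{theorem}

\subsection{Proposed Scheme}
For a complex random variable $\A$ of finite power, let $\Psi(\A)\triangleq I(\A;\A+\Z)$, where $\Z\sim\mathcal{CN}(0,1)$ is independent of $\A$. The upper layers come from the following result.

\begin{proposition}\label{prop:univ}
There is an absolute constant $C$ such that, for any positive perfect squares $M_1,M_2$, there are independent $\U_1,\U_2$ with the following properties. Each $\U_j$ is uniform on $M_j$ points of $\mathbb{C}$ and has power at most one, and for \emph{all} $\alpha=(\alpha_1,\alpha_2)\in\mathbb{C}^2$,
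\[
\Psi(\alpha_1\U_1+\alpha_2\U_2)\ge F(\alpha)-C,\qquad
F(\alpha)\triangleq\min_\T\Big\{\log\Big(1+\sum_{j\in\T}|\alpha_j|^2\Big)+\sum_{j\notin\T}\log M_j\Big\}.
\]
\end{proposition}
\begin{IEEEproof}
See Appendix \ref{app:univ}.
\end{IEEEproof}

Take $c_j$ and $p_j$ for the nominal gains $h_{kj}$. Let $M_j=\lceil2^{c_j/2}\rceil^2$, so that $c_j\le\log M_j\le c_j+2$. With $\U_j$ from Proposition \ref{prop:univ}, user $j$ transmits
\[
\X_j=\sqrt{1-p_j}\,\U_j+\sqrt{p_j}\,\V_j.
\]
Here $\V_j$ is a \emph{centroid quantization} of an independent $\msf{G}_j\sim\mathcal{CN}(0,1)$, that is, the conditional mean of $\msf{G}_j$ given its cell in a finite partition. A centroid quantization keeps the mean, does not increase the power, and can be made arbitrarily accurate in mean square. In particular, $\X_j$ meets the power constraint.

\subsection{Proof of Theorem \ref{thm:blind}}
Fix gains satisfying \eqref{eq:box}, and first use $\msf{G}_j$ in place of $\V_j$. Define $\Sigma'_{k,\T}$ by \eqref{eq:scalar} with the gains $h'_{kj}$ and the nominal $p_j$. Then $\Sigma'_{k,\T}\ge\Sigma_{k,\T}/2$. The noise and the two lower layers add up to a $\mathcal{CN}(0,\Sigma'_{k,\emptyset})$ variable. Proposition \ref{prop:univ} with $\alpha_j=h'_{kj}\sqrt{(1-p_j)/\Sigma'_{k,\emptyset}}$, followed by \eqref{eq:outer}, gives
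\[
\Psi(h'_{k1}\X_1+h'_{k2}\X_2)\ge\min_\T\Big\{\log\Sigma'_{k,\T}+\sum_{j\notin\T}\log M_j\Big\}-C\ge R_k+c_\kb-1-C.
\]
Since $|h'_{k\kb}|^2p_\kb\le2$, we also have
\[
\Psi(h'_{k\kb}\X_\kb)\le\log M_\kb+\log3\le c_\kb+2+\log3.
\]
The rate $I(\X_k;\Y_k)$ is the difference of these two values of $\Psi$.

Now choose the quantizers so fine that replacing $\msf{G}_j$ by $\V_j$ changes each argument of $\Psi$ by at most one in mean square. One choice serves all gains in \eqref{eq:box}, since they are bounded. By Lemma \ref{lem:psi}(ii), each value of $\Psi$ changes by at most $\log3$. The theorem follows with $\gamma_0=C+3+3\log3$.

\section{The MIMO Gaussian Interference Channel}\label{sec:mimo}
\subsection{Main Result}
\begin{theorem}\label{thm:mimo}
Consider the complex vector channel of Section \ref{sec:outer}, with arbitrary matrices, any numbers of transmit antennas and at most $N$ antennas at each receiver. Every point of its capacity region is attained to within $N+7\sqrt N$ bits by a pair of finitely supported inputs.
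\end{theorem}

\subsection{Proposed Scheme}
By appending zero rows to the matrices, assume that both receivers have $N$ antennas. Take $c_j,Q_j$ from Proposition \ref{prop:outer} and let $M_j=\lceil2^{c_j}\rceil$. Then all the weights in \eqref{eq:weights} are at most one. Draw the points $u_j(1),\ldots,u_j(M_j)$ independently from $\mathcal{CN}(0,Q_j-\Pi_j)$, and let $\mathcal{U}$ denote the two lists. User $j$ transmits
\[
\X_j=u_j(\msf{J}_j)+\msf{G}_j,
\]
where $\msf{J}_j$ is a uniform index and $\msf{G}_j\sim\mathcal{CN}(0,\Pi_j)$ is independent of it. At the end we fix $\mathcal{U}$ and quantize $\msf{G}_j$. The upper layer is thus a random HK common codebook of length one. We analyze it by a fractional moment, in the manner of Gallager \cite{Gallager}.

\subsection{Proof of Theorem \ref{thm:mimo}}
\subsubsection{Bounding the Gap for Fixed Constellations}
Let $f_k$ be the density of $\Y_k$ given $\mathcal{U}$, and put $\Phi_k\triangleq2^{R_k}M_\kb(\pi e)^Nf_k(\Y_k)$. For fixed $\mathcal{U}$, \eqref{eq:below} gives $h(\Y_k|\X_k)\le\log M_\kb+N\log(2\pi e)$. Therefore
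\[
D(\mathcal{U})\triangleq\max_k\{R_k-I(\X_k;\Y_k)\}-N\le\max_k\E[\log\Phi_k\,|\,\mathcal{U}].
\]
Let $s=N^{-1/2}\le1$. By Jensen's inequality, $\E[2^{sD(\mathcal{U})}]\le\E[\Phi_1^s]+\E[\Phi_2^s]$.

\subsubsection{Averaging Over the Constellations}
Let $\varphi_K$ denote the $\mathcal{CN}(0,K)$ density. Then
\[
f_k(y)=\frac1{M_1M_2}\sum_{i_1,i_2}\varphi_{\Sigma_{k,\emptyset}}\big(y-H_{k1}u_1(i_1)-H_{k2}u_2(i_2)\big).
\]
Let $\mathcal{F}$ be generated by the variables $\msf{J}_j,u_j(\msf{J}_j),\msf{G}_j,\Z_j$ for $j=1,2$. Given $\mathcal{F}$, the untransmitted points are still independent Gaussians. Grouping the terms by $\T=\{j:i_j\ne\msf{J}_j\}$ gives
\[
\E[f_k(\Y_k)\,|\,\mathcal{F}]=\sum_\T q_\T\,\varphi_{\Sigma_{k,\T}}\Big(\Y_k-\sum_{j\notin\T}H_{kj}u_j(\msf{J}_j)\Big).
\]
The argument of $\varphi_{\Sigma_{k,\T}}$ has unconditional law $\mathcal{CN}(0,\Sigma_{k,\T})$. So the value of this density is $\pi^{-N}e^{-\Gamma_{k,\T}}/\det\Sigma_{k,\T}$, where $\Gamma_{k,\T}$ is a sum of $N$ independent unit exponentials. By \eqref{eq:weights},
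\[
\E[\Phi_k\,|\,\mathcal{F}]\le\sum_\T e^{N-\Gamma_{k,\T}}.
\]
The map $x\mapsto x^s$ is concave and subadditive, and $\ln(1+s)\ge s-s^2/2$. Hence
\[
\E[\Phi_k^s]\le4e^{sN}(1+s)^{-N}\le4e^{1/2},\qquad\E[2^{sD(\mathcal{U})}]\le8e^{1/2}.
\]

\subsubsection{Constant Gap}
A real random variable with a log-concave density is at most its mean with probability at least $1/e$ \cite[Lemma 5.4]{LV}. The energy $M_j^{-1}\sum_i\|u_j(i)\|^2$ is a nonnegative combination of independent exponentials, so it is either zero or has a log-concave density. Thus, with probability at least $e^{-2}$, it is at most $\operatorname{tr}(Q_j-\Pi_j)$ for both users. On this event both power constraints hold. Some $\mathcal{U}$ in this event satisfies $2^{sD(\mathcal{U})}\le8e^{5/2}$, so that $D(\mathcal{U})<6.61\sqrt N$.

Fix this $\mathcal{U}$, and replace each $\msf{G}_j$ by centroid quantizations that converge to it in mean square. The power constraints are preserved, and the law of $(\X_k,\Y_k)$ converges weakly. Mutual information is lower semicontinuous under weak convergence. A sufficiently fine quantization therefore has gap at most $N+7\sqrt N$, which proves Theorem \ref{thm:mimo}.

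\section{Concluding Remarks}\label{sec:end}
Finite constellations with TIN and without time-sharing are constant-gap optimal for every real, complex and MIMO two-user G-IC. In the scalar case, two PAM or QAM layers are sufficient and in general necessary. We do not claim that the constants are optimal. They exceed those of the HK scheme, and smaller ones are known for TIN in particular regimes \cite{Geng,DTD}. Two questions remain open here: the smallest possible uniform gap, and an explicit construction of the constellations in Proposition \ref{prop:univ}.

\appendices
\section{Useful Lemmas}\label{app:lemmas}
\begin{lemma}\label{lem:peak}
Let $\msf{W}$ be a finite sum of independent $\mathbb{F}$-valued variables, each either a centered isotropic Gaussian or uniform on a centered, possibly rotated, cube. Let $P=\E[|\msf{W}|^2]>0$. Then the density of $\msf{W}-\msf{W}'$, with $\msf{W}'$ an independent copy, is at most $(d/(12P))^{d/2}$.
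\end{lemma}
\begin{IEEEproof}
This is Ball's cube slicing argument. It uses his inequality \cite{Ball}
\[
\int_{\mathbb{R}}\Big|\frac{\sin\pi x}{\pi x}\Big|^r\mathrm{d}x\le\sqrt{2/r},\qquad r\ge2.
\]
Let the nonzero summands have powers $\theta_iP$ and Fourier transforms $\phi_i$, with kernel $e^{2\pi\mathrm{i}\langle x,\omega\rangle}$. Since $\sum_i\theta_i=1$, Fourier inversion and H\"older's inequality bound the density by
\[
\int\prod_i|\phi_i|^2\le\prod_i\Big(\int|\phi_i|^{2/\theta_i}\Big)^{\theta_i}.
\]
For a cube of side $\ell$ we have $d\ell^2/12=\theta_iP$. Its integral factors along the axes of the cube and is at most $(\sqrt{\theta_i}/\ell)^d=(d/(12P))^{d/2}$. For a Gaussian, the integral equals $(d/(4\pi P))^{d/2}$, which is smaller.
\end{IEEEproof}

\begin{lemma}\label{lem:lattice}
Let $g$ be a probability density on $\mathbb{F}$, and let $s\in\mathbb{F}\setminus\{0\}$.\\
i) If $g$ is log-concave and invariant under the units of $\mathbb{L}$, then
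\[
\sum_{\lambda\in\mathbb{L}\setminus\{0\}}g(s\lambda)\le d\,|s|^{-d}.
\]
ii) If $\xi$ is uniform on $\Omega$, then for every $z\in\mathbb{F}$,
\[
\E\Big[\sum_{\lambda\in\mathbb{L}\setminus\{0\}}g(z+s\xi\lambda)\Big]\le\kappa_d|s|^{-d},\qquad\kappa_1=2,\quad\kappa_2=8/\pi.
\]
\end{lemma}
\begin{IEEEproof}
i) For $t>0$, the set $\mathcal{K}_t=\{x:g(sx)>t\}$ is bounded, convex and invariant under the units. Suppose it contains $\nu\ge1$ nonzero lattice points. If $d=1$, it contains $[-\nu/2,\nu/2]$. If $d=2$, the convex hull of these points is a lattice polygon with $0$ in its interior. If this polygon has $\nu_i\ge1$ interior and $\nu_b$ boundary lattice points, Pick's formula gives it area $\nu_i+\nu_b/2-1\ge\nu/2$. In both cases $\nu\le d\operatorname{vol}(\mathcal{K}_t)$. Integrating over $t$ proves the claim, because $\int_0^\infty\operatorname{vol}(\mathcal{K}_t)\,\mathrm{d}t=|s|^{-d}$.

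ii) Let $\omega_1=2$ and $\omega_2=\pi$ be the volumes of the unit balls. The variable $\xi\lambda$ has density $2/(\omega_d|\lambda|^d)$ on $\lambda\Omega$. For almost every $x$, with $y=|x|^d$, the sum of these densities over $\lambda\neq0$ is
\[
\frac2{\omega_d}\sum_{\lambda:\,y<|\lambda|^d\le2y}|\lambda|^{-d}.
\]
It suffices to bound this by $4d/\omega_d=\kappa_d$ and integrate against $g(z+sx)$. Each $|\lambda|^d$ in the sum is an integer, and so is at least $\lfloor y\rfloor+1$. We therefore need only show that there are at most $2d(\lfloor y\rfloor+1)$ terms.

For $d=1$ there are $2(\lfloor2y\rfloor-\lfloor y\rfloor)\le2(\lfloor y\rfloor+1)$ terms. For $d=2$, let $r(n)$ count the $\lambda$ with $|\lambda|^2=n$. Jacobi's two-square theorem states that $r(n)=4\sum_{l\ge0:\,(2l+1)|n}(-1)^l$. In particular, $r(2n)=r(n)$. If $\sigma(v)$ counts the odd positive integers up to $v$, then
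\[
\sum_{y<n\le2y}r(n)=\sum_{\substack{n\le2y\\n\text{ odd}}}r(n)=4\sum_{l\ge0}(-1)^l\sigma\Big(\frac{2y}{2l+1}\Big)\le4\sigma(2y)\le4(\lfloor y\rfloor+1).
\]
The first inequality holds because the terms of the alternating sum are nonincreasing in magnitude.
\end{IEEEproof}

\begin{lemma}\label{lem:psi}
Let $\A,\A',\msf{N}$ be complex random variables of finite power, with $\msf{N}$ independent of $\A$. Then\\
i) $\Psi(s\A)\le\Psi(\A)$ for $0<s\le1$;\\
ii) $|\Psi(\A)-\Psi(\A')|\le\log(2+\E[|\A-\A'|^2])$;\\
iii) $I(\A;\A+\msf{N})\ge\Psi(\A)-\log(1+\E[|\msf{N}|^2])$.
\end{lemma}
\begin{IEEEproof}
Part i) is data processing. Let $\Z,\Z'$ be fresh independent $\mathcal{CN}(0,1)$ variables. For ii),
\begin{align*}
\Psi(\A')\le I(\A,\A';\A+\Z,\A'+\Z')&=\Psi(\A)+h(\A'+\Z'|\A+\Z)-h(\Z')\\
&\le\Psi(\A)+h(\A'-\A+\Z'-\Z)-h(\Z').
\end{align*}
Apply the maximum entropy bound, and then exchange $\A$ and $\A'$. For iii),
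\[
I(\A;\A+\msf{N})\ge I(\A;\A+\msf{N}+\Z)\ge h(\A+\Z)-h(\msf{N}+\Z),
\]
and the maximum entropy bound applies again.
\end{IEEEproof}

\section{Proof of Proposition \ref{prop:one}}\label{app:one}
For this channel, \eqref{eq:scalar} gives $\Sigma_{k,\T}\ge t^{1+|\T|}$. For $\T=\emptyset$ this follows from $1+t^3/(1+t^2)\ge t$. Hence $R_k=2L(t)$ and $c_k=L(t)$ satisfy \eqref{eq:outer}, and the proof of Theorem \ref{thm:main} gives the bound on the sum capacity.

Now let $\X_k$ be a single layer with $m_k^d$ points and power $P_k\le1$. Put $J_k=I(\X_k;\Y_k)$ and $\ell_k=I(\X_k;\Y_\kb|\X_\kb)$. Then
\begin{align}\label{eq:onesum}
J_k+\ell_\kb=I(\X_1,\X_2;\Y_k)\le L(1+t^3P_k+t^2P_\kb).
\end{align}
Suppose $P_k>0$, and let $\delta$ be the spacing of $\X_k$ at receiver $\kb$, so that $t^2P_k\le d\delta^2m_k^2/12$. Adding a dither that is uniform on a cube of side $\delta$, as in \cite{OW}, gives
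\[
\ell_k\ge L(m_k^2\delta^2)-L\Big(2\pi e\Big(\frac{\delta^2}{12}+\frac1d\Big)\Big)\ge L\big(\min\{m_k^2,t^2P_k\}\big)-L(\pi e/3).
\]
Since also $\ell_k\ge0$, we obtain, for all $P_k\ge0$,
\[
\ell_k\ge\min\{L(m_k^2),L(1+t^2P_k)\}-C_0,\qquad C_0\triangleq L(2\pi e/3).
\]
Suppose the first term is the minimum for some $k$. Then $J_k\le L(m_k^2)\le\ell_k+C_0$, and \eqref{eq:onesum} gives $J_1+J_2\le L(3t^3)+C_0$. Otherwise, \eqref{eq:onesum} gives $J_k\le L(1+z_k)+C_0$ for both users, where $z_k=t^3P_k/(1+t^2P_\kb)$. Since $z_k\le t^3$ and $z_1z_2\le t^2$, it follows that $J_1+J_2\le L(4t^3)+2C_0$.

\section{Proof of Proposition \ref{prop:univ}}\label{app:univ}
By symmetry, assume $M\triangleq M_2\ge M_1=m^2$. If $M=1$, then $F=0$ and there is nothing to prove, so let $M\ge4$. Let $\U_1$ be uniform on the QAM $m^{-1}\Lambda_m$. Let $\U_2$ be uniform on $M$ points drawn independently from $\mathcal{CN}(0,1)$, which are almost surely distinct. Write $J(\alpha)=\Psi(\alpha_1\U_1+\alpha_2\U_2)$, a function of these points.

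\emph{1) The mean for fixed gains.} A unimodal density $\psi$ on $\mathbb{R}$ satisfies $\sum_{l\in\mathbb{Z}}\psi(x+l\delta)\le\max\psi+1/\delta$. Let $\varphi_v$ be the $\mathcal{CN}(0,v)$ density. Applying this bound along both axes of $\alpha_1\U_1$, we get for every $z\in\mathbb{C}$
\begin{align}\label{eq:grid}
\E[\varphi_v(z+\alpha_1\U_1)]\le\min\Big\{\frac1{\pi v},\Big(\frac1{m\sqrt{\pi v}}+\frac1{|\alpha_1|}\Big)^2\Big\}\le\frac1{M_1v}+\frac3{v+|\alpha_1|^2}.
\end{align}
The last step uses $(a+b)^2\le2a^2+2b^2$ and \eqref{eq:mediant}.

Let $f$ be the density of $\Y=\alpha_1\U_1+\alpha_2\U_2+\Z$ given the points. Then $\int f^2$ is the density at zero of the difference of two independent copies of $\Y$. The two copies use the same point of $\U_2$ with probability $1/M_2$, and then \eqref{eq:grid} applies with $v=2$. If they use different points, it applies with $v=2+2|\alpha_2|^2$ after averaging over the points. Thus
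\[
\E\Big[\int f^2\Big]\le\frac1{M_1M_2}+\frac3{M_2(1+|\alpha_1|^2)}+\frac1{M_1(1+|\alpha_2|^2)}+\frac3{1+|\alpha_1|^2+|\alpha_2|^2}\le8\cdot2^{-F(\alpha)}.
\]
Two applications of Jensen's inequality give $\E[J(\alpha)]\ge F(\alpha)-\log(8\pi e)$.

\emph{2) Concentration on a finite set of gains.} Single out one point and write $f=(1-\frac1M)f_0+\frac1Mf_1$, where $f_1$ is its component. Moving that point only translates $f_1$. The entropy of $f$ exceeds $(1-\frac1M)h(f_0)+\frac1Mh(f_1)$ by an amount between zero and the binary entropy of $1/M$. Hence moving one point changes $J(\alpha)$ by at most $b=\log(eM)/M$.

McDiarmid's inequality \cite{McD} states that a function of $M$ independent variables, which changes by at most $b$ when one variable changes, falls more than $t$ below its mean with probability at most $\exp(-2t^2/(Mb^2))$. Let $\mathcal{N}$ be the set of pairs of Gaussian integers of modulus at most $M^2+1$. Then $|\mathcal{N}|\le(2M^2+3)^4\le M^{12}$. Since $\log^3(eM)/M$ is bounded, there is an absolute constant $t$ with
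\[
M^{12}\exp\big(-2t^2M/\log^2(eM)\big)\le\tfrac12\qquad\text{for all }M\ge4.
\]
By Markov's inequality, the power of $\U_2$ exceeds $4$ with probability at most $1/4$. We can therefore fix distinct points such that $\E[|\U_2|^2]\le4$ and $J\ge F-\log(8\pi e)-t$ on all of $\mathcal{N}$.

\emph{3) All moderate gains.} Let $|\alpha_1|,|\alpha_2|\le M^2$. Rounding each $\alpha_j$ to a nearest Gaussian integer gives a point of $\mathcal{N}$. This changes $\alpha_1\U_1+\alpha_2\U_2$ by at most $(1+2)^2=9$ in mean square, so it changes $J$ by at most $\log11$, by Lemma \ref{lem:psi}(ii). It changes $F$ by at most $\log5$. With $C_1=\log(440\pi e)+t$, we obtain
\begin{align}\label{eq:moderate}
J(\alpha)\ge F(\alpha)-C_1\qquad\text{whenever }|\alpha_1|,|\alpha_2|\le M^2.
\end{align}

\emph{4) Large gains.} If $\min_j|\alpha_j|\ge M$, then $F(\alpha)=\log(M_1M_2)$. Scaling $\alpha$ down until this minimum equals $M$ leaves $F$ unchanged and does not increase $J$, by Lemma \ref{lem:psi}(i). In view of \eqref{eq:moderate}, it remains to treat the case $|\alpha_\kb|\le M$ and $|\alpha_k|>M^2$ for some $k$.

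We have $(M/\alpha_k)\Y=M\U_k+\msf{N}$, where $\msf{N}$ is independent of $\U_k$ and has power at most $(4M^2+1)/M^2\le5$. The chain rule, Lemma \ref{lem:psi}(iii), and \eqref{eq:moderate} with one gain set to zero give
\begin{align*}
J(\alpha)&=I(\U_k;\Y)+\Psi(\alpha_\kb\U_\kb)\ge\Psi(M\U_k)-\log6+\Psi(\alpha_\kb\U_\kb)\\
&\ge\log M_k+\min\{\log M_\kb,\log(1+|\alpha_\kb|^2)\}-2C_1-\log6\\
&\ge F(\alpha)-2C_1-\log6.
\end{align*}
Finally, replace $\U_2$ by $\U_2/2$ to meet the power constraint. This amounts to halving $\alpha_2$, which lowers $F$ by at most $2$. The proposition holds with $C=2C_1+\log6+2$.

\begin{thebibliography}{99}
\bibitem{HK} T. S. Han and K. Kobayashi, ``A new achievable rate region for the interference channel,'' \emph{IEEE Trans. Inf. Theory}, vol. 27, no. 1, 1981.
\bibitem{ETW} R. H. Etkin, D. N. C. Tse, and H. Wang, ``Gaussian interference channel capacity to within one bit,'' \emph{IEEE Trans. Inf. Theory}, vol. 54, no. 12, 2008.
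\bibitem{Geng} C. Geng, N. Naderializadeh, A. S. Avestimehr, and S. A. Jafar, ``On the optimality of treating interference as noise,'' \emph{IEEE Trans. Inf. Theory}, vol. 61, no. 4, 2015.
\bibitem{DTD} A. Dytso, D. Tuninetti, and N. Devroye, ``Interference as noise: Friend or foe?'' \emph{IEEE Trans. Inf. Theory}, vol. 62, no. 6, 2016.
\bibitem{Li} S. Li, Y.-C. Huang, T. Liu, and H. D. Pfister, ``On the limits of treating interference as noise for two-user symmetric Gaussian interference channels,'' in \emph{Proc. IEEE ISIT}, 2015.
\bibitem{QHY} M. Qiu, Y.-C. Huang, and J. Yuan, ``Discrete signaling and treating interference as noise for the Gaussian interference channel,'' \emph{IEEE Trans. Inf. Theory}, vol. 67, no. 11, 2021; arXiv:2006.00151.
\bibitem{BT} G. Bresler and D. Tse, ``The two-user Gaussian interference channel: A deterministic view,'' \emph{Eur. Trans. Telecommun.}, vol. 19, 2008.
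\bibitem{SQ} Y. Shao and M. Qiu, ``On the rate region of i.i.d. discrete signaling and treating interference as noise for the Gaussian broadcast channel,'' arXiv:2604.04092, 2026.
\bibitem{KS} F. Knabe and A. Sezgin, ``Achievable rates in two-user interference channels with finite inputs and (very) strong interference,'' arXiv:1008.3035, 2010.
\bibitem{AR} G. Abhinav and B. S. Rajan, ``Two-user Gaussian interference channel with finite constellation input and FDMA,'' arXiv:1010.0316, 2010.
\bibitem{TT} E. Telatar and D. Tse, ``Bounds on the capacity region of a class of interference channels,'' in \emph{Proc. IEEE ISIT}, 2007.
\bibitem{KV} S. Karmakar and M. K. Varanasi, ``The capacity region of the MIMO interference channel and its reciprocity to within a constant gap,'' arXiv:1102.0267, 2011.
\bibitem{GR} A. Ganesan and B. S. Rajan, ``On precoding for constant $K$-user MIMO Gaussian interference channel with finite constellation inputs,'' arXiv:1210.3819, 2012.
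\bibitem{OW} L. H. Ozarow and A. D. Wyner, ``On the capacity of the Gaussian channel with a finite number of input levels,'' \emph{IEEE Trans. Inf. Theory}, vol. 36, no. 6, 1990.
\bibitem{Kaufman} R. Kaufman, ``On Hausdorff dimension of projections,'' \emph{Mathematika}, vol. 15, 1968.
\bibitem{Gallager} R. G. Gallager, ``A simple derivation of the coding theorem and some applications,'' \emph{IEEE Trans. Inf. Theory}, vol. 11, no. 1, 1965.
\bibitem{LV} L. Lov\'asz and S. Vempala, ``The geometry of logconcave functions and sampling algorithms,'' \emph{Random Struct. Algorithms}, vol. 30, no. 3, 2007.
\bibitem{Ball} K. Ball, ``Cube slicing in $\mathbb{R}^n$,'' \emph{Proc. Amer. Math. Soc.}, vol. 97, no. 3, 1986.
\bibitem{McD} C. McDiarmid, ``On the method of bounded differences,'' in \emph{Surveys in Combinatorics}. Cambridge Univ. Press, 1989.
\end{thebibliography}
\end{document}
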